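\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\gS}{\Sigma}
\newcommand{\gL}{\Lambda}
\newcommand{\gG}{\Gamma}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\SCyl}{\mathrm{SCyl}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ol}[1]{\overline{#1}}

\begin{document}
\title[Denseness of rational subset currents]{A short proof of the denseness of rational subset currents on surfaces}
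\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sasaki proved that weighted counting currents of finitely generated subgroups are dense in the space of subset currents on a compact hyperbolic surface. We give a short proof. For a closed surface, we intersect every closed subset of the circle with the limit set of a long piece of an infinite cyclic cover. This turns a subset current on the surface into one on a free group. A convex hull loses area at most $\pi$ for each corner created by the cut, and it follows that a current giving no mass to two-point sets is recovered in the limit. The theorem is thus reduced to Bonahon's theorem on geodesic currents and to the case of free groups, of which we include a proof.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Subset currents were designed by Kapovich and Nagnibeda \cite{KN13} to do for finitely generated subgroups what geodesic currents do for closed curves. The analogy rests on a denseness theorem: every subset current is a limit of weighted subgroups. For closed surfaces this is the main result of Sasaki's memoir \cite{Sas22}, where it is obtained by a long construction in the Cayley graph. In this article we replace that construction by an explicit formula and one area estimate.

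\subsection{Background}
Let $G$ be an infinite hyperbolic group. Write $\cH(\partial G)$ for the set of closed subsets of $\partial G$ having two or more points, topologized by the Hausdorff distance. The $G$-invariant Borel measures on $\cH(\partial G)$ that are finite on compact sets are the \emph{subset currents}. They form a cone $\SC(G)$, which carries the weak-$\ast$ topology. Those concentrated on the closed subspace $\partial_2G$ of two-point sets form the cone $\GC(G)$ of \emph{geodesic currents}. An infinite quasi-convex subgroup $H$ with limit set $\gL(H)$ has the \emph{counting current}
\[ \eta_H=\eta_H^G:=\sum_{gH\in G/H}\delta_{g\gL(H)}, \]
and we put $\eta_{\{\id\}}:=0$. The currents $t\eta_H$ with $t\geq0$ are called \emph{rational}, and they form the set $\SC_r(G)$. In free groups and surface groups, quasi-convex means the same as finitely generated.

Bonahon \cite{Bon86,Bon91} showed that the weighted cyclic subgroups are dense in $\GC(G)$. Kapovich and Nagnibeda \cite{KN13} showed that $\SC_r(F)$ is dense in $\SC(F)$ for a free group $F$, using work of Bowen \cite{Bow03} and Elek \cite{Ele10}, and Kapovich \cite{Kap17} later gave a direct proof. The question for closed surface groups was raised in \cite{KN13} and answered in \cite[Theorem 8.21]{Sas22}. Cusped surfaces are treated in \cite{Sas22b}. We know of no other proof for closed surfaces, and \cite{Sas22} is still the reference given for this case in \cite{Kap26}.

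Sasaki's proof approximates a current by integer weights on finite subgraphs of the Cayley graph, each decorated with a family of geodesics, and glues these subgraphs along a large free subgroup. It then adjoins a generator to the subgroup in order to prolong the quasi-geodesics that run into its boundary. Much of the work lies in controlling the limit sets of the glued graphs, through a chain of quasi-convexity estimates.

\subsection{Main results}
As in \cite{Sas22}, surfaces are connected and orientable, and a compact hyperbolic surface may have geodesic boundary. We give a new proof of the following theorem.

\begin{theoremintro}[\cite{Sas22}]\label{thm:main}
For every compact hyperbolic surface $\gS$, the currents $t\eta_H$, where $t\geq0$ and $H$ is a finitely generated subgroup of $\pi_1(\gS)$, are dense in $\SC(\pi_1(\gS))$.
\end{theoremintro}

The new ingredient is an approximation formula. Suppose that $\gS$ is closed and put $G=\pi_1(\gS)$. Cut $\gS$ along a non-separating simple closed geodesic $c$, and glue $n$ copies of the result in a row. The fundamental group of this surface is a free subgroup $F_n$ of $G$. For $\mu\in\SC(G)$, let $\mu_n\in\SC(F_n)$ be the push-forward of $\mu$ under
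\[ S\longmapsto S\cap\gL(F_n), \]
where intersections with fewer than two points are discarded.

\begin{theoremintro}\label{thm:formula}
If $\mu\in\SC(G)$ satisfies $\mu(\partial_2G)=0$, then
\[ \frac1n\sum_{gF_n\in G/F_n}g_\ast(\mu_n)\longrightarrow\mu\qquad(n\to\infty). \]
\end{theoremintro}

The reason is as follows. Cutting the convex hull of $S$ along lifts of $c$ creates corners. When a piece is replaced by the convex hull of its points at infinity, the part that is lost can be covered by one triangle per corner. The total area of the pieces grows like $n$ per fundamental domain, while the number of corners stays bounded. So the loss is negligible. No error of the opposite kind can occur, because we only pass to subsets of $S$. In particular, nothing is glued in the surface group and no quasi-geodesics appear.

Theorem \ref{thm:main} follows by combining this argument with the free group case, which we prove, and with Bonahon's theorem, which we quote (Theorem \ref{thm:Bonahon}). The latter is not needed in Sasaki's proof. Here it serves only for the part of a current carried by two-point sets. Everything else that we assume is textbook material.

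Several ideas come from earlier work. The plan of approximating $G$ by free subgroups taken from cyclic covers, and the map $\iota_F$ of Subsection \ref{subsec:iota}, are Sasaki's \cite[Sections 4 and 8]{Sas22}. Intersections of subset currents were considered for free groups in \cite{KN13,Sas15}, and the areas and corners of intersections of convex hulls are used, for another purpose, in \cite[Section 6]{Sas22}. Our averaging argument is the mass transport principle. It is modelled on the proofs that an invariant percolation of high density in a non-amenable space has unbounded clusters \cite{Hag97,BLPS99,BS01}. The proof for free groups is a condensed form of those in \cite{Kap17} and \cite[Proposition 5.2]{KN13}.

\subsection{Organization of article}
Section \ref{sec:prelim} fixes notation and recalls how a current is induced from a subgroup. Section \ref{sec:bounded} contains the area estimate. In Section \ref{sec:dense} we treat free groups, and then prove Theorems \ref{thm:formula} and \ref{thm:main}.

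\section{Subset currents on closed surfaces}\label{sec:prelim}
Unless stated otherwise, $\gS=G\backslash\HH$ is a closed hyperbolic surface, and $\partial G$ is identified with the circle $\partial\HH$.

\subsection{Convex hulls}
We use the Klein model, so $\HH$ is the open unit disc and geodesics are straight chords. Area always means hyperbolic area. For $C\subset\HH$ we write $\ol C$ for the Euclidean closure and put $C(\infty):=\ol C\cap\partial\HH$. For a closed set $S\subset\partial\HH$, let $CH(S)$ be the part of the Euclidean convex hull of $S$ that lies in $\HH$. It is empty if $\#S\leq1$. Otherwise it is bounded by the chords spanning the components of $\partial\HH\setminus S$. These chords are disjoint, and they form a locally finite family because only finitely many components exceed a given length.

For a compact set $K\subset\HH$ put
\[ A(K):=\{S\in\cH(\partial G)\mid CH(S)\cap K\neq\emptyset\}. \]
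The Euclidean convex hull depends continuously on $S$. Hence $A(K)$ is closed in the compact space of all non-empty closed subsets of $\partial\HH$, and so it is compact. Conversely, the members of a compact subset of $\cH(\partial G)$ have diameters bounded below, so that subset lies in $A(K)$ for every large closed ball $K$.

We write $\mu(f):=\int f\,d\mu$. A function on $\cH(\partial G)$ is given the value $0$ on sets with fewer than two points.

\subsection{Currents induced from subgroups}\label{subsec:iota}
Let $F$ be a non-trivial finitely generated subgroup of $G$. It acts cocompactly on $CH(\gL(F))$, and we identify $\partial F$ with $\gL(F)$. Then $\cH(\partial F)$ is a closed subspace of $\cH(\partial G)$. For $\nu\in\SC(F)$ put
\[ \iota_F(\nu):=\sum_{gF\in G/F}g_\ast(\nu). \]

\begin{lemma}\label{lem:iota}
This defines a continuous map $\iota_F\colon\SC(F)\to\SC(G)$ that sends $\SC_r(F)$ into $\SC_r(G)$.
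\end{lemma}
\begin{proof}
The measure $\iota_F(\nu)$ is $G$-invariant. Let $f$ be a continuous function supported in some $A(K)$. In $\iota_F(\nu)(f)=\sum_{gF}\nu(f\circ g)$, only the cosets with $gCH(\gL(F))\cap K\neq\emptyset$ contribute. They do not depend on $\nu$, and there are finitely many of them, since $F$ acts cocompactly on $CH(\gL(F))$ and $G$ acts properly on $\HH$. This gives local finiteness and continuity. Finally, $\iota_F(t\eta_H^F)=t\eta_H^G$ for $H\leq F$ by the definitions.
\end{proof}

\section{Points of bounded height}\label{sec:bounded}

\subsection{Walls and blocks}
\begin{setting}\label{set:c}
Fix an oriented non-separating simple closed geodesic $c$ on $\gS$. Algebraic intersection with $c$ is a surjective homomorphism $\phi\colon G\to\Z$. We call the lifts of $c$ to $\HH$ \emph{walls}. They are disjoint, and a compact set $K$ meets a finite number $w(K)$ of them. They cut $\HH$ into closed convex \emph{tiles}. Fix a point $o$ on no wall. The \emph{height} of a tile is the signed number of walls crossed on the way from $o$ to its interior. An element $g\in G$ adds $\phi(g)$ to all heights.
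\end{setting}

\begin{definition}
Take an interval of $n\geq 1$ consecutive integers, and form the union of the tiles whose heights lie in it. A connected component of such a union is a \emph{block of width $n$}. We denote the set of all blocks of width $n$ by $\cP_n$.
\end{definition}

A block is a closed connected region bounded by walls, so it is convex.

\begin{lemma}\label{lem:blocks}
For every $n\geq1$ the following hold.
\begin{enumerate}
\item The group $G$ acts transitively on $\cP_n$. The stabilizer $F_n$ of a block $P_n\in\cP_n$ is free of finite rank, and $\gL(F_n)=P_n(\infty)$.
\item Each tile lies in exactly $n$ members of $\cP_n$.
\item Each wall lies in the boundary of exactly two members of $\cP_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cover $\ker\phi\backslash\HH$ is a bi-infinite chain of copies of $\gS$ cut along $c$, indexed by height. Any $n$ consecutive copies form a compact connected surface with non-empty geodesic boundary. The blocks with the corresponding heights are the components of its preimage. So they are universal covers of this surface, and $\ker\phi$ permutes them transitively. In particular a block contains tiles of all $n$ heights, which forces its stabilizer to lie in $\ker\phi$. As $\phi$ is onto, (1) follows.

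A tile of height $j$ lies in one block for each interval containing $j$, which gives (2). A wall between heights $j$ and $j+1$ bounds one block with interval $[j-n+1,j]$, one with interval $[j+1,j+n]$, and no other. This gives (3).
\end{proof}

We fix $P_n$ and $F_n$ for each $n$. For $r\geq0$, let $Q_r$ be the block with interval $[-r,r]$ that contains $o$. Then $Q_0\subset Q_1\subset\cdots$. Every block lies in some $Q_r$, as one sees by joining it to $o$ by a path. Therefore the set
\[ L:=\bigcup_{r\geq0}Q_r(\infty)=\bigcup_{P\text{ a block}}P(\infty) \]
is $G$-invariant. We call its elements the \emph{points of bounded height}.

\subsection{Area estimate}
Our goal in this subsection is the following proposition.

\begin{proposition}\label{prop:key}
Let $\mu\in\SC(G)$. For $\mu$-almost every $S$ with $\#S\geq3$, the set $S\cap L$ is dense in $S$.
\end{proposition}

By a \emph{polygon} we mean a set $C\subset\HH$ with non-empty interior that is an intersection of closed half-planes whose boundary lines form a locally finite family. Its \emph{corners} are the boundary points in $\HH$ where the interior angle is less than $\pi$. Orient the convex Jordan curve $\partial\ol C$ counterclockwise. This curve is the union of $C(\infty)$ and the \emph{sides} of $C$, that is, the maximal non-degenerate straight segments in $\partial\ol C$. An endpoint of a side is a corner or a point of $C(\infty)$.

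We attach a triangle to each corner $v$. Let $e_v$ be the side that ends at $v$. If $C(\infty)\neq\emptyset$, let $z_v$ be the first point of $C(\infty)$ after $v$ on $\partial\ol C$. If $C(\infty)=\emptyset$, then $C$ is compact, and we let $z_v$ be the centre of the smallest hyperbolic disc containing $C$. Define $\Delta(C,v)\subset\HH$ to be the triangle with base $e_v$ and apex $z_v$. It may be degenerate or have ideal vertices, and in all cases its area is at most $\pi$. The construction commutes with orientation-preserving isometries.

\begin{lemma}\label{lem:fan}
Let $x$ be an interior point of a polygon $C$. If $x\notin CH(C(\infty))$, then $x\in\Delta(C,v)$ for some corner $v$.
\end{lemma}
\begin{proof}
If $C$ is compact, all the triangles have the same apex $z$. A ray from $z$ through $x$ leaves $C$ through some side $e_v$, and then $x\in\Delta(C,v)$.

Suppose that $C(\infty)\neq\emptyset$. There is a component of $\partial\HH\setminus C(\infty)$, running counterclockwise from $\zeta$ to $\xi$, such that $x$ lies strictly between this arc and the chord $[\zeta,\xi]$. (If $C(\infty)$ is a single point, then $\zeta=\xi$ and there is no condition on $x$.) Let $\alpha$ be the open arc of $\partial\ol C$ from $\zeta$ to $\xi$. It contains no point of $C(\infty)$. The ray from $\xi$ through $x$ stays on the same side of the chord as $x$, so it leaves $\ol C$ at a point $y\in\alpha$. Take a side containing $y$, and let $v$ be its terminal point. If $v=\xi$, then $x\in[\xi,y]\subset\partial\ol C$, which is false. So $v\in\alpha$. Hence $v$ is a corner with $z_v=\xi$, and $x\in\Delta(C,v)$.
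\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $S^\ast$ be the closure of $S\cap L$, and put
\[ D(S):=CH(S)\setminus CH(S^\ast). \]
Suppose that $\#S\geq3$ and $\xi\in S\setminus S^\ast$. Then $CH(S)$ contains an ideal triangle with vertex $\xi$, and the part of this triangle near $\xi$ misses $CH(S^\ast)$. So it is enough to prove that $\Area(D(S))=0$ for almost every $S$. Choose a bounded Borel set $\cF$ with $\HH=\bigsqcup_{g\in G}g\cF$, and let $K$ be its closure. Since $D(gS)=gD(S)$, it is even enough to prove that
\begin{equation}\label{eq:goal}
\int\Area(D(S)\cap\cF)\,d\mu(S)=0.
\end{equation}

Fix $n$. Let $V(S)$ be the set of pairs $(P,v)$ such that $P\in\cP_n$, the set $CH(S)\cap P$ has non-empty interior, and $v$ is a corner of this polygon. At such a corner, a boundary line of $CH(S)$ crosses a wall $\ell\subset\partial P$. So $v$ is one of the at most two endpoints of the interval $CH(S)\cap\ell$. By Lemma \ref{lem:blocks}(3),
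\begin{equation}\label{eq:count}
\#\{(P,v)\in V(S)\mid v\in\cF\}\leq4w(K),
\end{equation}
and there are no such pairs unless $S\in A(K)$.

For Borel sets $U,U'\subset\HH$ define
\[ M(U,U'):=\int\sum_{\substack{(P,v)\in V(S)\\ v\in U}}\Area\bigl(\Delta(CH(S)\cap P,v)\cap U'\bigr)\,d\mu(S). \]
The integrands here and in \eqref{eq:goal} are Borel. Indeed, intersection of compact sets is upper semicontinuous and hence Borel, and $S^\ast$ is the limit of $S\cap Q_r(\infty)$. The pairs $(P,v)$ are indexed by a block, a boundary wall and a choice of endpoint, and the vertices of the corresponding triangle are endpoints, first points or circumcentres of compact sets that are Borel functions of $S$.

The function $M$ is countably additive in each variable, and $M(gU,gU')=M(U,U')$ because $\mu$ is $G$-invariant. With \eqref{eq:count} this gives
\[ M(\HH,\cF)=\sum_{g\in G}M(g\cF,\cF)=\sum_{g\in G}M(\cF,g^{-1}\cF)=M(\cF,\HH)\leq4\pi w(K)\,\mu(A(K)). \]

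On the other hand, almost every $x\in D(S)$ is interior to $CH(S)$ and lies on no wall. By Lemma \ref{lem:blocks}(2), such a point is interior to $C=CH(S)\cap P$ for $n$ blocks $P\in\cP_n$. For each of them we have $C(\infty)\subset S\cap L$, so $x\notin CH(C(\infty))$. By Lemma \ref{lem:fan}, the point $x$ lies in the triangles of at least $n$ pairs $(P,v)$. Therefore
\[ n\int\Area(D(S)\cap\cF)\,d\mu(S)\leq M(\HH,\cF)\leq4\pi w(K)\,\mu(A(K)). \]
The right-hand side is finite and independent of $n$, so \eqref{eq:goal} holds.
\end{proof}

\section{Denseness property of rational subset currents}\label{sec:dense}

\subsection{Denseness property of free groups}
This subsection is independent of Sections \ref{sec:prelim} and \ref{sec:bounded}. Neither the result nor the method is new.

\begin{theorem}[\cite{KN13,Kap17}]\label{thm:free}
If $F$ is a non-abelian free group of finite rank, then $\SC_r(F)$ is dense in $\SC(F)$.
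\end{theorem}
\begin{proof}
Fix a basis $B$, and let $W_r$ be the set of reduced words of length at most $r$. For $S\in\cH(\partial F)$, let $T(S)\subset F$ be the set of vertices of the Cayley tree that lie on lines joining points of $S$. For $r\geq1$, let $\cR_r$ be the finite family of all sets $T(S)\cap W_r$ with $\id\in T(S)$. For $T\in\cR_r$ put
\[ \SCyl(T):=\{S\mid T(S)\cap W_r=T\}. \]
These cylinders are compact and open. As $r$ grows, they give successively finer partitions of $\{S\mid\id\in T(S)\}$ with mesh tending to $0$, and the translates of this compact open set cover $\cH(\partial F)$. So, given $\mu\neq0$ in $\SC(F)$ and $r\geq 1$, it suffices to approximate the vector
\[ \theta_\mu:=\bigl(\mu(\SCyl(T))\bigr)_{T\in\cR_r} \]
by the corresponding vector of a rational current.

By a \emph{core graph} we mean a finite directed graph $\gG$ with edges labelled by $B$, in which every vertex has degree at least two and has at most one incoming and one outgoing edge with each label. Let $T_v$ be the set of reduced words that can be read from the vertex $v$, and put
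\[ \theta_\gG(T):=\#\{v\mid T_v\cap W_r=T\}. \]
Suppose that $\gG$ is connected, and let $H$ be the finitely generated group read along the loops at a vertex $v_0$. Then $T_{v_0}=T(\gL(H))$. The cosets $gH$ with $\id\in gT_{v_0}$ correspond bijectively to the vertices: reading $g^{-1}$ from $v_0$ leads to a vertex $v$, and $T_v=gT_{v_0}$. Hence $\theta_\gG=\theta_{\eta_H}$. It remains to approximate $\theta_\mu$ by multiples of $\theta_\gG$ with $\gG$ connected.

\smallskip
\underline{Step 1. Construct a core graph.}
Let $b\in B$, and let $J\subset W_r\cap bW_r$ contain $\id$ and $b$. The vector $\theta=\theta_\mu$ satisfies
\begin{equation}\label{eq:switch}
\sum_{T\cap bW_r=J}\theta(T)=\sum_{bT'\cap W_r=J}\theta(T'),
\end{equation}
since by invariance both sides equal $\mu(\{S\mid T(S)\cap W_r\cap bW_r=J\})$. The non-negative solutions of this finite system form a rational polyhedral cone, in which the rational points are dense. So $\theta_\mu$ is approximated by multiples of non-zero solutions $\theta$ in non-negative integers.

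Given such a solution, take $\theta(T)$ vertices \emph{of type $T$} for each $T\in\cR_r$. For each pair $(b,J)$, choose a bijection from the vertices counted on the left of \eqref{eq:switch} to those counted on the right, and draw an edge labelled $b$ from each vertex to its image. A letter $s\in B\cup B^{-1}$ can be read from a vertex of type $T$ exactly when $s\in T$, and then in only one way. So we have a core graph $\gG$. If reading $s$ leads from type $T$ to type $T'$, then $T\cap sW_r=sT'\cap W_r$. Thus a reduced word $su\in W_r$ lies in $T$ if and only if $u\in T'$. By induction on word length, $T_v\cap W_r$ is the type of $v$ for every $v$. Hence $\theta_\gG=\theta$.

\smallskip
\underline{Step 2. Make it connected.}
Each of the components $\gG_1,\dots,\gG_m$ of $\gG$ contains a cycle, so it has a connected $k$-fold cover for every $k$. Passing to a cover does not change the sets $T_v$. From the cover of $\gG_i$ delete a non-separating edge $x_i\xrightarrow{b_i}y_i$, where $b_i\in B$. Then add new vertices $z_i$ and edges
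\[ x_i\xrightarrow{\ b_i\ }z_i\xrightarrow{\ b_{i+1}\ }y_{i+1}\qquad(i\in\Z/m\Z). \]
The result is a connected core graph $\gG^{(k)}$. At an old vertex $v$, the set $T_v\cap W_r$ is unchanged unless $v$ is within distance $r$ of some $x_i$ or $y_i$. The number of such vertices is bounded independently of $k$. Hence $\frac1k\theta_{\gG^{(k)}}\to\theta$.
\end{proof}

\subsection{Approximation by a sequence of subgroups}
We return to Setting \ref{set:c}. For $\mu\in\SC(G)$ and a Borel set $E\subset\cH(\partial F_n)$ put
\[ \mu_n(E):=\mu(\{S\mid S\cap\gL(F_n)\in E\}). \]
This measure is $F_n$-invariant. If $E\subset A(K)$, then $\mu_n(E)\leq\mu(A(K))$. So $\mu_n\in\SC(F_n)$.

\begin{proposition}\label{prop:approx}
Let $\mu\in\SC(G)$, and assume that $S\cap L$ is dense in $S$ for $\mu$-almost every $S$. Then $\frac1n\iota_{F_n}(\mu_n)$ converges to $\mu$.
\end{proposition}
\begin{proof}
Let $f$ be a continuous function supported in $A(K)$, where $K$ is a closed ball centred at $o$. For a block $P$ put
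\[ I(P):=\int f(S\cap P(\infty))\,d\mu(S). \]
By the invariance of $\mu$ and Lemma \ref{lem:blocks}(1),
\[ \iota_{F_n}(\mu_n)(f)=\sum_{gF_n\in G/F_n}I(gP_n)=\sum_{P\in\cP_n}I(P). \]
Note that $CH(S\cap P(\infty))\subset CH(S)\cap P$. Hence the integrand of $I(P)$ vanishes outside $A(K)$, and $I(P)=0$ unless $P$ meets $K$. In particular $|I(P)|$ and $|\mu(f)|$ are at most $a:=\|f\|_\infty\,\mu(A(K))$.

For almost every $S$, the increasing sets $S\cap Q_r(\infty)$ have dense union in $S$, so they converge to $S$ in the Hausdorff distance. The same is then true of $S\cap Q'_r(\infty)$ for any blocks $Q'_r\supset Q_r$, and $I(Q'_r)\to\mu(f)$ by dominated convergence. Thus, given $\varepsilon>0$, there is an $r$ such that
\[ |I(P)-\mu(f)|<\varepsilon\quad\text{for every block }P\supset Q_r. \]

Exactly $n$ members of $\cP_n$ contain $o$, and all but at most $2r$ of them contain $Q_r$. Any other member that meets $K$ has a boundary wall meeting $K$, so there are at most $2w(K)$ of these by Lemma \ref{lem:blocks}(3). Therefore
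\[ \Bigl|\frac1n\iota_{F_n}(\mu_n)(f)-\mu(f)\Bigr|\leq\varepsilon+\frac{(4r+2w(K))\,a}{n}, \]
which is less than $2\varepsilon$ for large $n$.
\end{proof}

Propositions \ref{prop:key} and \ref{prop:approx} together prove Theorem \ref{thm:formula}.

\begin{remark}
The hypothesis of Theorem \ref{thm:formula} cannot be dropped. If $\phi(\gamma)\neq0$, then no translate of the axis of $\gamma$ lies in a block, so $\mu=\eta_{\langle\gamma\rangle}$ has $\mu_n=0$ for all $n$. This is why we choose $c$ after $\gamma$ below.
\end{remark}

\subsection{Denseness property of surface groups}
For two-point sets we use the classical fact that weighted closed geodesics are dense.

\begin{theorem}[Bonahon \cite{Bon86}, {\cite[Theorem 7]{Bon91}}]\label{thm:Bonahon}
Let $G$ be the fundamental group of a closed hyperbolic surface. The currents $t\eta_{\langle\gamma\rangle}$ with $t\geq0$ and $\gamma\in G\setminus\{\id\}$ are dense in $\GC(G)$.
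\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\gS$ has boundary, then $\pi_1(\gS)$ is free and Theorem \ref{thm:free} applies. Let $\gS$ be closed. Every subset current is the sum of its restriction to $\partial_2G$, which is a geodesic current, and a subset current $\mu'$ with $\mu'(\partial_2G)=0$. By Theorem \ref{thm:Bonahon} and the continuity of addition, it suffices to show that each current of the form
\[ \mu=t\eta_{\langle\gamma\rangle}+\mu' \]
lies in the closure of $\SC_r(G)$.

The class of $\gamma$ in $H_1(\gS;\Z)$ is an integer multiple, possibly zero, of a primitive class. Every primitive class is represented by an oriented simple closed curve \cite[Proposition 6.2]{FM12}, which is necessarily non-separating. Take its geodesic representative as the curve $c$ of Setting \ref{set:c}. Then $\phi(\gamma)=0$, so the axis of $\gamma$ meets tiles of only finitely many heights and lies in a block. Hence $g\gL(\langle\gamma\rangle)\subset L$ for all $g\in G$. Together with Proposition \ref{prop:key} for $\mu'$, this shows that $S\cap L$ is dense in $S$ for $\mu$-almost every $S$.

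By Proposition \ref{prop:approx}, $\mu$ is the limit of the currents $\iota_{F_n}(\frac1n\mu_n)$. Since $F_n$ is free, each of them lies in the closure of $\SC_r(G)$ by Theorem \ref{thm:free} and Lemma \ref{lem:iota}. Hence so does $\mu$.
\end{proof}

\end{document}
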